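\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ff}{\mathsf{F}}
\newcommand{\Rf}{\mathsf{R}}
\newcommand{\Tf}{\mathsf{T}}
\newcommand{\Xf}{\mathsf{X}}
\newcommand{\Cf}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pd}{pd}

\title{Complementary Syzygies of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faridi asked whether a nonzero top Betti number of a squarefree monomial ideal $I$, in homological degree $a+b$, forces syzygies in degrees $a$ and $b$ whose multidegrees are complements in the lcm-lattice. That is, their lcm should be the product of all the variables, and their gcd should lie outside $I$.

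We prove, for every ideal and over every field, that the answer is positive \emph{up to one variable}: the gcd can be made to leave $I$ once a single variable is deleted, so it lies outside the symbolic square $I^{(2)}$. This strengthens the theorem by which Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker established subadditivity of syzygies. The answer is also always positive if one of the two degrees is allowed to increase.

Finally, we answer the question exactly as posed (1) for Stanley--Reisner complexes with sequentially Cohen--Macaulay vertex links, including all triangulated manifolds, and (2) whenever a homology class can be pushed off all but a few vertices. We do not settle it exactly for arbitrary ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

The multigraded Betti numbers of a monomial ideal are topological invariants in two ways. They record the homology of the induced subcomplexes of a simplicial complex \cite{Hoc77}, and they record the homology of the lower intervals of the \emph{lcm-lattice} \cite{GPW99}. Questions about syzygies thereby become questions about how a homology class breaks into smaller ones.

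The best known example is \emph{subadditivity}: the inequality $t_{a+b}\le t_a+t_b$, where $t_i$ is the largest degree of an $i$-th syzygy; see \cite{ACI15,HS15}. Lattice theory suggests a structural reason for it. If the proper part of a finite lattice has nonzero homology, then every element has a complement \cite{Bac77,BW83}. Faridi asked whether complements can be found that themselves carry homology in prescribed degrees.

Let $V=\{1,\dots,n\}$ and $S=\K[x_1,\dots,x_n]$, and let $I\subsetneq S$ be the Stanley--Reisner ideal of a simplicial complex $\Gamma$. For $A\subseteq V$, write $x^A=\prod_{i\in A}x_i$ and $\beta_{i,A}=\dim_\K \operatorname{Tor}_i^S(S/I,\K)_{x^A}$. For $a,b\ge1$, we call $(A,B)$ an \emph{$(a,b)$-cover} if
\[
A\cup B=V,\qquad \beta_{a,A}\neq0,\qquad \beta_{b,B}\neq0 .
\]
We call the cover \emph{complementary} if $A\cap B\in\Gamma$. This says that $\gcd(x^A,x^B)\notin I$, so that $x^A$ and $x^B$ are complements in the lcm-lattice.

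\begin{question}[{Faridi \cite[Question 1.1]{Far19}}]
If $\beta_{a+b,V}\ne0$, does a complementary $(a,b)$-cover exist?
\end{question}

\paragraph{What is known.} To our knowledge, the earlier results are of two kinds.
\begin{enumerate}
\item Complementary covers exist under special hypotheses. These include facet ideals of simplicial forests \cite{Far19}, and the extreme degree $a+b=n-\delta+1$, where $\delta$ is the least degree of a generator of $I$ \cite{FS22}. See also \cite{FS21}.
\item Covers exist for all ideals \cite{ABHMW}. This proves subadditivity, but the statement places no restriction on $A\cap B$.
\end{enumerate}
What is missing, therefore, is control of the intersection for a general ideal.

\subsection{Main Contributions}

Let $\Ff$ be the minimal resolution of $S/I$. To each $Y\subseteq V$ we attach a \emph{pivot resolution} $\Rf(Y)\subseteq \Ff\otimes\Ff$, spanned by pairs of syzygies whose multidegrees intersect in a face of $\Gamma$. As $Y$ grows from $\emptyset$ to $V$, a top homology class travels from the first tensor factor to the second. Cutting its trajectory at bidegree $(a,b)$ produces covers.

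\paragraph{All ideals, up to one variable.} If $\beta_{a+b,V}\neq0$, there is an $(a,b)$-cover such that $A\cap B$ becomes a face after deleting one element. That element can be taken to be the last element of $B$ in any prescribed order of $V$. We prove a quantitative form of this in Theorem~\ref{thm:one}.

\paragraph{All ideals, up to one inequality.} Under the same hypothesis, \emph{every} minimal set $B$ with $\beta_{b,B}\ne0$ has a complement $A$ with $\beta_{i,A}\neq0$ for some $i\ge a$; see Theorem~\ref{thm:ineq}.

\paragraph{Exact complements.} Complementary covers exist as soon as some nonzero class in $\rH_{n-a-b-1}(\Gamma)$ can be pushed off each vertex outside a set of projective dimension at most $\max(a,b)$; see Theorem~\ref{thm:avoid}. This contains the extreme-degree theorem of \cite{FS22}. It also leads to a complete answer, in all degrees, for complexes whose vertex links are sequentially Cohen--Macaulay; see Theorem~\ref{thm:links}.

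\medskip
These results fall short of an exact answer for every ideal. Section~\ref{sec:disc} describes the case that is left.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} recalls labeled complexes and their products. In Section~\ref{sec:pivot} we construct pivot resolutions and cuts, and prove the two theorems that hold for all ideals. Section~\ref{sec:exact} is devoted to exact complements, and Section~\ref{sec:disc} lists further questions. Appendix~\ref{app} describes an explicit resolution used in Section~\ref{sec:exact}.

\subsection{Related Work}

\paragraph{Subadditivity.} The closest earlier work is that of Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. They obtain covers, in arbitrary finite lattices, by combining a shuffle product with their \emph{synor complex}. The latter plays the role of our $\Ff$. We do not use their theorem; for lcm-lattices it is a consequence of Theorem~\ref{thm:one}.

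\paragraph{Products of resolutions.} Treating a monomial resolution as a labeled complex of vector spaces is standard; see \cite{PV11}. The product in Section~\ref{sec:products} is Herzog's generalized Taylor complex \cite{Her05} in this language.

\paragraph{Complementation.} Fixing one element of a lattice and locating homology on its complements is the idea behind the homotopy complementation formula of Bj\"orner and Walker \cite{BW83}. The resolution $\Rf(Y)$ is an algebraic relative of that formula. Our arguments rest on comparing these resolutions as $Y$ varies.

\section{Preliminaries}\label{sec:prelim}

\begin{framed}
\noindent Throughout, $\K$ is an arbitrary field and all homology has coefficients in $\K$. We fix $a,b\ge1$ and put $p=a+b$ and $d=n-p-1$. The complex $\Gamma$ contains $\emptyset$, but need not contain every singleton.
\end{framed}

\paragraph{Induced subcomplexes.} For $W\subseteq V$, let $\Gamma_W=\{\rho\in\Gamma\mid \rho\subseteq W\}$. Hochster's formula gives $\beta_{p,V}=\dim \rH^{d}(\Gamma)$. We write
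\[
\pd(W):=\max\{i\mid \beta_{i,W'}\ne0\text{ for some }W'\subseteq W\}.
\]
This is the projective dimension of the Stanley--Reisner ring of $\Gamma_W$ over $\K[x_i\mid i\in W]$. We abbreviate $W\setminus\{u\}$ and $W\cup\{u\}$ to $W-u$ and $W+u$.

\subsection{Labeled Complexes and Resolutions}

\begin{definition}[Labeled complex]
A \emph{labeled complex} is a chain complex $\Cf$ of $\K$-vector spaces in nonnegative degrees, with a finite homogeneous basis and a label $\ell(e)\subseteq V$ for each basis element $e$. We require that
\[
\Cf(W):=\operatorname{span}\{e\mid \ell(e)\subseteq W\}
\]
be a subcomplex for every $W\subseteq V$.
\end{definition}

If $\mathcal D$ is a family of subsets of $V$ closed under taking subsets, the basis elements with label in $\mathcal D$ span a subcomplex $\Cf^{\mathcal D}$. The quotient
\[
\Cf[W]:=\Cf(W)\Big/\sum_{W'\subsetneq W}\Cf(W')
\]
has as a basis the elements with label exactly $W$. We call $\overline{\Cf}:=\Cf[V]$ the \emph{top quotient}.

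For $u\in V$, the basis elements labeled $V$ or $V-u$ span a quotient complex of $\Cf$, which is an extension of $\overline\Cf$ by $\Cf[V-u]$. We denote its connecting homomorphism by
\[
\delta_u:H_p(\overline\Cf)\to H_{p-1}(\Cf[V-u]).
\]
Concretely, one lifts a cycle to $\Cf$, applies $\partial$, and keeps the terms labeled $V-u$.

\begin{definition}[Resolution]
A \emph{resolution} is a labeled complex $\Cf$ with a distinguished basis element $\one$, of degree $0$ and label $\emptyset$, such that
\begin{itemize}
\item for $W\in\Gamma$, the inclusion $\K\one\to \Cf(W)$ is a quasi-isomorphism, and
\item for $W\notin\Gamma$, the complex $\Cf(W)$ is acyclic.
\end{itemize}
A \emph{morphism} of resolutions is a chain map $\Cf\to\Cf'$ that sends $\one$ to $\one$ and each $\Cf(W)$ into $\Cf'(W)$.
\end{definition}

\begin{lemma}[Comparison]\label{lem:comp}
There is a morphism between any two resolutions. Every morphism $f:\Cf\to\Cf'$ induces isomorphisms $H_*(\Cf[W])\cong H_*(\Cf'[W])$, which commute with the maps $\delta_u$.
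\end{lemma}

\begin{proof}
For $W\in\Gamma$ there is a unique chain map $\epsilon:\Cf(W)\to\K$ with $\epsilon(\one)=1$, where $\K$ sits in degree $0$. These maps agree under inclusions. If $\ell(e)\in\Gamma$, put $f(e)=\epsilon(e)\one$. If $\ell(e)\notin\Gamma$, proceed by induction on the degree. Since $\Cf'(\ell(e))$ is acyclic, we can choose $f(e)$ in it with $\partial f(e)=f(\partial e)$. This defines a morphism.

Any morphism is a quasi-isomorphism on each $\Cf(W)$. The complex $\sum_{W'\subsetneq W}\Cf(W')$ has a finite filtration with quotients $\Cf[W']$, $W'\subsetneq W$. Induction on $|W|$ and the five lemma show that $f$ is a quasi-isomorphism on it, and hence on $\Cf[W]$. The last claim is the naturality of connecting homomorphisms.
\end{proof}

\paragraph{The minimal resolution.} Take the minimal multigraded free resolution of $S/I$ and set all variables equal to $1$. Label each basis element by the support of its multidegree, which is squarefree. Call the result $\Ff$. Then $\Ff(W)$ is isomorphic to the strand of multidegree $x^W$, so $\Ff$ is a resolution in the sense above. We use three standard facts.
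\begin{enumerate}
\item[(F1)] There are $\beta_{i,A}$ basis elements of degree $i$ and label $A$.
\item[(F2)] The only basis element whose label is a face of $\Gamma$ is $\one$.
\item[(F3)] If $e\ne\one$ is a basis element, then $\partial e\ne0$, and $\partial e$ involves only labels strictly contained in $\ell(e)$.
\end{enumerate}
By (F1), (F3) and Lemma~\ref{lem:comp}, every resolution $\Cf$ satisfies $\dim H_p(\overline\Cf)=\beta_{p,V}$.

We will also need Hochster's formula together with a description of $\delta_u$. The statement is known (compare \cite{Kat19}), and a proof is included in Appendix~\ref{app}.

\begin{proposition}\label{prop:hochster}
For every resolution $\Cf$ there is an isomorphism $H_p(\overline\Cf)\cong\rH^d(\Gamma)$ that identifies $\ker\delta_u$ with the kernel of the restriction map $\rH^d(\Gamma)\to\rH^d(\Gamma_{V-u})$, for all $u\in V$.
\end{proposition}

\subsection{Products}\label{sec:products}

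We label the tensor product of two labeled complexes by $\ell(e\otimes f)=\ell(e)\cup\ell(f)$. Then
\[
(\Cf\otimes\Cf')(W)=\Cf(W)\otimes\Cf'(W).
\]
By the K\"unneth formula, a product of resolutions is a resolution, with distinguished element $\one\otimes\one$. We put
\[
\Tf:=\overline{\Ff\otimes\Ff}.
\]
This is a double complex. Its differential is $\partial=\partial'+\partial''$, where $\partial'$ acts on the first factor and $\partial''$ acts, with the usual sign, on the second. By (F1), \emph{the pair of labels of any basis element of $\Tf$ of bidegree $(a,b)$ is an $(a,b)$-cover}.

\section{Pivot Resolutions and Cuts}\label{sec:pivot}

In this section we move a class of $H_p(\Tf)$ from $\Ff\otimes\one$ to $\one\otimes\Ff$, one variable at a time.

\begin{definition}[Pivot resolutions]
For $Y\subseteq V$, let $\mathcal D_Y:=\{A\subseteq V\mid A\cap Y\in\Gamma\}$. For $Y\subseteq Y'\subseteq V$, define
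\[
\Rf(Y,Y'):=\Ff^{\mathcal D_Y}\otimes\Ff(Y')\subseteq\Ff\otimes\Ff,
\qquad \Rf(Y):=\Rf(Y,Y).
\]
\end{definition}

Thus $e\otimes f$ belongs to $\Rf(Y,Y')$ when $\ell(e)\cap Y\in\Gamma$ and $\ell(f)\subseteq Y'$. In particular, $\ell(e)\cap\ell(f)\in\Gamma$ for every basis element of $\Rf(Y)$. By (F2),
\begin{equation}\label{eq:ends}
\Rf(\emptyset)=\Ff\otimes\one,\qquad \Rf(V)=\one\otimes\Ff,\qquad
\Rf(Y)\subseteq\Rf(Y,Y')\supseteq\Rf(Y').
\end{equation}

\begin{proposition}\label{prop:pivot}
Each $\Rf(Y,Y')$ is a resolution. Consequently, the inclusion $\overline{\Rf(Y,Y')}\subseteq\Tf$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For $W\subseteq V$ we have
\[
\Rf(Y,Y')(W)=\Ff^{\mathcal D_Y}(W)\otimes\Ff(W\cap Y').
\]
If $W\cap Y'\notin\Gamma$, then $W\notin\Gamma$ and the second factor is acyclic, so the product is acyclic. If $W\cap Y'\in\Gamma$, then the second factor is $\K\one$ by (F2). Every subset of $W$ then lies in $\mathcal D_Y$, so the first factor is $\Ff(W)$, which has the required homology. The second claim follows from Lemma~\ref{lem:comp}.
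\end{proof}

For a chain $c$ in $\Tf$, let $c^{j}$ be the part of $c$ whose second degree is $j$, and let $c^{>b}=\sum_{j>b}c^j$. Only $\partial''$ changes the second degree, and it lowers it by one. Hence
\begin{equation}\label{eq:commute}
\partial(c^{>b})=(\partial c)^{>b}+\partial''c^{b+1}.
\end{equation}

Fix $z\in H_p(\Tf)$. By Proposition~\ref{prop:pivot}, we may choose for each $Y\subseteq V$ a cycle $z_Y\in\overline{\Rf(Y)}$ representing $z$. By \eqref{eq:ends}, the cycle $z_\emptyset$ has bidegree $(p,0)$ and $z_V$ has bidegree $(0,p)$. Since $0<b<p$,
\begin{equation}\label{eq:endsz}
z_\emptyset^{>b}=0,\qquad z_V^{>b}=z_V.
\end{equation}

\begin{lemma}[Cut]\label{lem:cut}
For $u\notin Y$ there is a chain $w_{Y,u}\in\overline{\Rf(Y,Y+u)}$ of bidegree $(a,b)$ such that
\[
z_{Y+u}^{>b}-z_Y^{>b}-w_{Y,u}
\]
is a boundary in $\Tf$.
\end{lemma}

\begin{proof}
Both $z_Y$ and $z_{Y+u}$ lie in $\overline{\Rf(Y,Y+u)}$ and represent $z$. By Proposition~\ref{prop:pivot}, there is a chain $U$ of degree $p+1$ in $\overline{\Rf(Y,Y+u)}$ with $\partial U=z_{Y+u}-z_Y$. Put
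\[
w_{Y,u}:=-\partial''U^{b+1}.
\]
This chain lies in $\overline{\Rf(Y,Y+u)}$, which is a double subcomplex of $\Tf$. It has bidegree $(a,b)$, because $U^{b+1}$ has bidegree $(a,b+1)$. By \eqref{eq:commute}, the chain in the statement equals $\partial(U^{>b})$.
\end{proof}

\subsection{Complements up to One Variable}

\begin{theorem}[One variable]\label{thm:one}
For every squarefree monomial ideal and all $a,b\ge1$,
\[
\beta_{a+b,V}\ \le\ \sum_{(A,B)}\beta_{a,A}\,\beta_{b,B},
\]
where the sum runs over the $(a,b)$-covers satisfying
\begin{equation}\label{eq:stair}
\{i\in A\mid i<\max B\}\in\Gamma .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_i=\{1,\dots,i\}$, and let $P\subseteq\Tf$ be the span of the basis elements of bidegree $(a,b)$ whose labels satisfy \eqref{eq:stair}. By (F1), the sum in the statement is $\dim P$.

Consider a basis element of $\overline{\Rf(Y_{i-1},Y_i)}$ of bidegree $(a,b)$, with labels $(A,B)$. Then $\max B\le i$ and $A\cap Y_{i-1}\in\Gamma$, so this element lies in $P$.

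Given $z\in H_p(\Tf)$, it follows that $w:=\sum_{i=1}^n w_{Y_{i-1},i}$ lies in $P$. Summing Lemma~\ref{lem:cut} over $i$ and using \eqref{eq:endsz}, we find that $z_V-w$ is a boundary. So $w$ is a cycle representing $z$. The cycles in $P$ therefore map onto $H_p(\Tf)$, whose dimension is $\beta_{p,V}$.
\end{proof}

The variables may be numbered arbitrarily, so the theorem holds for every order of $V$. Recall that the \emph{symbolic square} $I^{(2)}$ is the intersection of the squares of the minimal primes of $I$.

\begin{corollary}[Symbolic square]\label{cor:symb}
If $\beta_{a+b,V}\ne0$, there is an $(a,b)$-cover and an element $u\in V$ with $(A\cap B)-u\in\Gamma$. In particular,
\[
\gcd(x^A,x^B)\notin I^{(2)}.
\]
\end{corollary}

\begin{proof}
Take a cover satisfying \eqref{eq:stair}, and let $u=\max B$. Then $(A\cap B)-u$ is contained in a facet $\tau$ of $\Gamma$. Thus $x^{A\cap B}$ does not lie in the square of the minimal prime $(x_i\mid i\notin\tau)$.
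\end{proof}

\begin{remark}[General monomial ideals]
Polarization preserves the lcm-lattice and the Betti numbers attached to its elements \cite{GPW99}. Also, every multidegree in the lcm-lattice is the top multidegree of the ideal spanned by the generators dividing it. Our results therefore apply, after polarizing, to every nonzero multigraded Betti number of every monomial ideal.
\end{remark}

\subsection{Complements up to One Inequality}

A single pivot resolution already yields true complements, at the price of one degree.

\begin{theorem}[One inequality]\label{thm:ineq}
Suppose that $\beta_{a+b,V}\ne0$. Let $B$ be any inclusion-minimal set with $\beta_{b,B}\ne0$; such sets exist. Then there are $A\subseteq V$ and $i\ge a$ with
\[
A\cup B=V,\qquad A\cap B\in\Gamma,\qquad \beta_{i,A}\ne0 .
\]
\end{theorem}

\begin{proof}
By (F3), a basis element of $\Ff$ of degree greater than $b$ and label $W$ gives one of degree $b$ whose label is strictly contained in $W$. This shows that $B$ exists, and that $\Ff(B)$ vanishes in degrees greater than $b$.

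By Proposition~\ref{prop:pivot}, the complex $\overline{\Rf(B)}$ has a basis element $e\otimes f$ of degree $p$. Then $\deg f\le b$, so $i:=\deg e\ge a$. The set $A:=\ell(e)$ satisfies $A\cap B\in\Gamma$ and $A\cup B\supseteq \ell(e)\cup\ell(f)=V$.
\end{proof}

\begin{example}[The inequality is needed for a prescribed $B$]
The following ideal appears in \cite{Far19}. Let $I=(x_1x_2,x_2x_3,x_3x_4,x_4x_5)$, so that $\beta_{3,V}\ne0$, and take $(a,b)=(1,2)$. The set $B=\{2,3,4\}$ is minimal with $\beta_{2,B}\ne0$. Its only complement in the lcm-lattice is $A=\{1,2,4,5\}$, for which $\beta_{1,A}=0$ and $\beta_{2,A}\ne0$.
\end{example}

\section{Exact Complements}\label{sec:exact}

The variable lost in Corollary~\ref{cor:symb} can be put to use. If no complementary cover exists, then this variable must occur in \emph{both} factors of every term of the cut. That places a strong restriction on the homology class of the cut.

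\subsection{Avoidable Vertices}

\begin{definition}[Avoidable vertices]
Let $\gamma\in\rH_d(\Gamma)$. An element $u\in V$ is \emph{avoidable} for $\gamma$ if $\gamma$ lies in the image of $\rH_d(\Gamma_{V-u})\to\rH_d(\Gamma)$. We denote by $E(\gamma)$ the set of elements that are not avoidable.
\end{definition}

Different vertices may be avoided by different cycles representing $\gamma$. In particular, $E(\gamma)$ can be empty even when every such cycle has many vertices.

\begin{theorem}[Few unavoidable vertices]\label{thm:avoid}
Suppose that some nonzero $\gamma\in\rH_d(\Gamma)$ satisfies
\[
\pd(E(\gamma))\le\max(a,b).
\]
Then a complementary $(a,b)$-cover exists.
\end{theorem}

The proof relies on the next lemma, whose proof is given at the end of this subsection. The notation is that of Section~\ref{sec:pivot}.

\begin{lemma}\label{lem:jump}
Suppose that no complementary $(a,b)$-cover exists, and let $z\in H_p(\Tf)$. Then every $z_Y^{>b}$ is a cycle. The classes $\varphi(Y):=[z_Y^{>b}]\in H_p(\Tf)$ satisfy
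\[
\varphi(Y+u)-\varphi(Y)\in\ker\delta_u\qquad\text{for all }u\notin Y.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
The statement is symmetric in $a$ and $b$, so assume that $b\ge a$. Put $E=E(\gamma)$, and suppose that no complementary cover exists.

Identify $H_p(\Tf)$ with $\rH^d(\Gamma)$ by Proposition~\ref{prop:hochster}, and choose $z$ with $\langle z,\gamma\rangle\ne0$. If $u\notin E$, then $\gamma$ comes from $\Gamma_{V-u}$, so it pairs to zero with $\ker\delta_u$. We now pass from $E$ to $V$ by adding the elements of $V\setminus E$ one at a time. Lemma~\ref{lem:jump} and \eqref{eq:endsz} give
\[
\langle\varphi(E),\gamma\rangle=\langle\varphi(V),\gamma\rangle=\langle z,\gamma\rangle\ne0 .
\]
On the other hand, $\pd(E)\le b$ means that $\Ff(E)$ vanishes in degrees greater than $b$. Hence $z_E^{>b}=0$ and $\varphi(E)=0$, a contradiction.
\end{proof}

\begin{corollary}[Small cycles]\label{cor:small}
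Let $\delta$ be the least degree of a generator of $I$. If $\Gamma$ has a nonbounding $d$-cycle with at most $\max(a,b)+\delta-1$ vertices, then a complementary $(a,b)$-cover exists.
\end{corollary}

\begin{proof}
Let $\gamma$ be the class of the cycle. Then $E(\gamma)$ is contained in the vertex set of the cycle. By (F3), a basis element of $\Ff$ of degree $i\ge1$ has a label of size at least $\delta+i-1$. Hence $\pd(E(\gamma))\le\max(a,b)$.
\end{proof}

\begin{remark}[The extreme degree]
If $p=n-\delta+1$, then $d=\delta-2$, and $\Gamma$ contains every set of size at most $\delta-1$. So $\rH_d(\Gamma)$ is spanned by boundaries of simplices with $\delta$ vertices. Corollary~\ref{cor:small} thus contains the theorem of Faridi and Shahada \cite{FS22} on this degree.
\end{remark}

\paragraph{Proof of the auxiliary result.}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
A basis element of $\overline{\Rf(Y)}$ of bidegree $(a,b)$ would give a complementary cover. So $z_Y^{b}=0$. The part of the equation $\partial z_Y=0$ in second degree $b$ reads $\partial'z_Y^{b}+\partial''z_Y^{b+1}=0$. Therefore $\partial''z_Y^{b+1}=0$, and $z_Y^{>b}$ is a cycle by \eqref{eq:commute}.

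By Lemma~\ref{lem:cut}, the chain $w:=w_{Y,u}$ is now a cycle representing $\varphi(Y+u)-\varphi(Y)$. Let $e\otimes f$ be a basis element occurring in $w$, with labels $(A,B)$. Since $A\cap Y\in\Gamma$ and $B\subseteq Y+u$, we have $(A\cap B)-u\in\Gamma$. By hypothesis, $A\cap B\notin\Gamma$. It follows that
\[
u\in A\quad\text{and}\quad u\in B .
\]
Lift $w$ to $\Ff\otimes\Ff$ using the same basis elements. Every term of $\partial(e\otimes f)$ retains either $e$ or $f$ as a factor, so its label contains $u$. The boundary of the lift thus has no term labeled $V-u$. That is, $\delta_u[w]=0$.
\end{proof}

\subsection{Complexes with Sequentially Cohen--Macaulay Links}

The \emph{pure $i$-skeleton} of a simplicial complex is the subcomplex generated by its $i$-dimensional faces. A complex is \emph{sequentially Cohen--Macaulay} if all its pure skeleta are Cohen--Macaulay \cite{Duv96}. We only use the following consequence: a pure $i$-skeleton that has an $i$-face has vanishing $\rH_{i-1}$.

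\begin{theorem}[Sequentially Cohen--Macaulay links]\label{thm:links}
Suppose that the link of every vertex of $\Gamma$ is sequentially Cohen--Macaulay over $\K$. Then, for all $a,b\ge1$ with $\beta_{a+b,V}\ne0$, a complementary $(a,b)$-cover exists.
\end{theorem}

A Buchsbaum complex has Cohen--Macaulay vertex links. So the theorem covers all Buchsbaum complexes, and in particular all triangulated manifolds, with or without boundary.

Theorem~\ref{thm:avoid} will handle the cycles that involve no facet of $\Gamma$. The remaining cycles are handled by the following proposition, which makes no assumption on links. Its proof is given at the end of this subsection.

\begin{proposition}[Cycles through a facet]\label{prop:facet}
If some $d$-cycle of $\Gamma$ has a nonzero coefficient on a facet of $\Gamma$, then a complementary $(a,b)$-cover exists.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
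Let $c$ be a $d$-cycle representing a nonzero class $\gamma\in\rH_d(\Gamma)$. By Proposition~\ref{prop:facet}, we may assume that no face in the support of $c$ is a facet. We show that $E(\gamma)=\emptyset$.

An element of $V$ that does not occur in $c$ is avoidable. If $u$ occurs in $c$, write $c=u*c'+c''$, where $c'$ is a $(d-1)$-cycle of $\lk u$ and $c''$ is a chain of $\Gamma_{V-u}$. By our assumption, each face in the support of $c'$ is contained in a $d$-face of $\lk u$. So $c'$ lies in the pure $d$-skeleton of $\lk u$, and hence $c'=\partial h$ for a chain $h$ of $\lk u$. Now
\[
c+\partial(u*h)=c''+h
\]
is a cycle of $\Gamma_{V-u}$ representing $\gamma$. Thus $u$ is avoidable. Since $\pd(\emptyset)=0$, Theorem~\ref{thm:avoid} applies.
\end{proof}

\paragraph{Proof of the auxiliary result.}

\begin{proof}[Proof of Proposition~\ref{prop:facet}]
Let $\tau$ be the facet, and put $N=V\setminus\tau$, so that $|N|=p$. The cochain dual to $\tau$ is a cocycle, because $\tau$ is a facet. It is not a coboundary, because it pairs nontrivially with the given cycle. In the resolution $\Xf$ of Appendix~\ref{app}, this says that the basis element $(\tau,N)$ represents a nonzero class of $H_p(\overline\Xf)$. By Lemma~\ref{lem:comp}, the class of $(\tau,N)\otimes\one$ in $H_p(\overline{\Xf\otimes\Xf})$ is nonzero.

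Choose a partition $N=J_1\sqcup J_2$ with $|J_1|=a$ and $|J_2|=b$. We claim that
\[
c:=(\tau,J_1)\otimes(\tau,J_2)
\]
is a cycle of $\overline{\Xf\otimes\Xf}$ homologous to $\pm(\tau,N)\otimes\one$.

Since $\tau$ is a facet, the elements $(\tau,J)$ with $J\subseteq N$ span a subcomplex $\mathsf K$ of $\Xf$. It is the tensor product, over $j\in N$, of the two-term complexes $\mathsf K_j$ with basis $\xi_j,1$ and $\partial\xi_j=1$. Therefore
\[
\overline{\mathsf K\otimes\mathsf K}\ \cong\ \bigotimes_{j\in N}(\mathsf K_j\otimes\mathsf K_j)/\K(1\otimes1).
\]
In the $j$-th factor, $\xi_j\otimes1$ and $1\otimes\xi_j$ are homologous cycles. It follows that $c$ is a cycle homologous to $\pm(\tau,N)\otimes(\tau,\emptyset)$.

Next, $(\tau,\emptyset)-\one=\partial h$ for some $h\in\Xf(\tau)$, because both terms are vertices of the cube $[0,1]^\tau$. Every term of $\partial(\tau,N)\otimes h$ has a label missing an element of $N$, so it vanishes in the top quotient. Taking the boundary of $(\tau,N)\otimes h$ therefore proves the claim.

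Finally, let $g:\Xf\to\Ff$ be a morphism. By Lemma~\ref{lem:comp}, the image of $c$ under $g\otimes g$ is nonzero in $\Tf$. So it involves a basis element of bidegree $(a,b)$ with labels $A\subseteq\tau\cup J_1$ and $B\subseteq\tau\cup J_2$. Then $(A,B)$ is an $(a,b)$-cover, and $A\cap B\subseteq\tau$ is a face.
\end{proof}

\section{Discussion}\label{sec:disc}

We compared resolutions inside $\Ff\otimes\Ff$ along a chain of subsets of $V$, and cut the resulting homotopy at a prescribed bidegree. This answers Faridi's question up to one variable in general, and exactly under the hypotheses of Section~\ref{sec:exact}. We close with three directions.

\paragraph{The remaining case.} By Proposition~\ref{prop:facet} and Theorem~\ref{thm:avoid}, a counterexample would have two properties. No $d$-cycle would involve a facet, and every nonzero $\gamma\in\rH_d(\Gamma)$ would satisfy $\pd(E(\gamma))>\max(a,b)$. We do not know whether a counterexample exists.

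\paragraph{Passing to links.} It is natural to replace $\Gamma$ by the link of an unavoidable vertex $u$ and argue by induction. A complementary cover for the link lifts to a pair of syzygies of $S/I$, but the two multidegrees may both omit $u$. Our arguments do not rule this out.

\paragraph{Cycles on complementary covers.} The proofs of Theorem~\ref{thm:one} and Proposition~\ref{prop:facet} construct cycles of bidegree $(a,b)$, whereas the proof of Theorem~\ref{thm:avoid} only shows existence of a cover. Is every class of $H_p(\Tf)$ represented by such a cycle supported on complementary covers, at least in characteristic zero?

\appendix

\section{The Cubical Resolution}\label{app}

The following is the squarefree part of the standard resolution of $S/I$ built from the Koszul complex. Let $\Xf$ have as a basis the pairs $(\rho,J)$ with $\rho\in\Gamma$ and $J\subseteq V\setminus\rho$. The pair $(\rho,J)$ has degree $|J|$ and label $\rho\cup J$, and $\one=(\emptyset,\emptyset)$. Writing $J_{<j}=\{i\in J\mid i<j\}$, we set
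\[
\partial(\rho,J)=\sum_{j\in J}(-1)^{|J_{<j}|}\Big((\rho,J-j)-(\rho+j,J-j)\Big),
\]
where a pair whose first entry is not a face is read as $0$.

\begin{lemma}
$\Xf$ is a resolution.
\end{lemma}

\begin{proof}
Regard $(\rho,J)$ as the cell of the cube $[0,1]^W$ with lowest vertex $\rho$ and highest vertex $\rho\cup J$. Up to a global sign, $\Xf(W)$ is the cellular chain complex of the cube relative to the subcomplex $Z_W$ of cells whose lowest vertex is not a face of $\Gamma$.

If $W\in\Gamma$, then $Z_W$ is empty, and $\K\one\to\Xf(W)$ is a quasi-isomorphism. If $W\notin\Gamma$, then $Z_W$ is a nonempty union of closed cells containing the vertex $W$. It is therefore contractible, and $\Xf(W)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hochster}]
By Lemma~\ref{lem:comp}, it suffices to treat $\Cf=\Xf$. The complex $\Xf[W]$ has the basis
\[
\rho^*_W:=(-1)^{\sum_{i\in\rho}|W_{<i}|}\,(\rho,W\setminus\rho),\qquad \rho\in\Gamma_W .
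\]
For $j\in W\setminus\rho$ we have $|(W\setminus\rho)_{<j}|=|W_{<j}|-|\rho_{<j}|$. The differential of $\Xf[W]$ is therefore
\[
\partial\rho_W^*=-\sum_{j\in W\setminus\rho,\ \rho+j\in\Gamma}(-1)^{|\rho_{<j}|}(\rho+j)^*_W .
\]
This is the negative of the simplicial coboundary. Hence $H_i(\Xf[W])\cong\rH^{|W|-i-1}(\Gamma_W)$, and in particular $H_p(\overline\Xf)\cong\rH^d(\Gamma)$.

In $\Xf$ itself, the part of $\partial\rho_V^*$ labeled $V-u$ is $0$ if $u\in\rho$, and is $(-1)^{u-1+|\rho|}\rho^*_{V-u}$ if $u\notin\rho$. So $\delta_u$ is $(-1)^{u+d}$ times the restriction map $\rH^d(\Gamma)\to\rH^d(\Gamma_{V-u})$.
\end{proof}

\end{document}
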